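\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{A solution to the spectrum problem for oriented cycles and oriented $2$-factors for all large orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum problem for a digraph $F$ asks for which $n$ the complete symmetric digraph $K_n^*$ can be decomposed into copies of $F$. For oriented cycles, the answer is known when the cycle is directed or has length at most $7$.

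We prove that there is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $F$ is any orientation of a $2$-regular graph on $m\le n$ vertices, then $K_n^*$ decomposes into copies of $F$ if and only if $m$ divides $n(n-1)$, and $n$ is odd in case $F$ is antidirected. This settles all but finitely many cases of the spectrum problem for oriented cycles, and of the Oberwolfach problem with arbitrarily oriented tables.
\end{abstract}

\noindent\textbf{Keywords:} oriented cycle, spectrum problem, Oberwolfach problem, complete symmetric digraph, cycle decomposition.

\section{Introduction}

The complete symmetric digraph $K_n^*$ has $n$ vertices and an arc from each vertex to each other vertex. The \emph{spectrum problem} for a digraph $F$ asks for the orders $n$ for which the arcs of $K_n^*$ can be partitioned into copies of $F$. Orientations of cycles have been studied since the 1970s, one length at a time. Triangles were settled by Mendelsohn \cite{Me} and by Hung and Mendelsohn \cite{HM}, quadrilaterals by Sch\"onheim \cite{Sc} and by Harary, Wallis, and Heinrich \cite{HWH}, pentagons by Alspach, Heinrich, and Varma \cite{AHV}, hexagons by Adams et al.\ (see \cite{Od}), and heptagons by Odaba\c{s}\i\ \cite{Od}. Directed cycles of every length were settled by Alspach, Gavlas, \v{S}ajna, and Verrall \cite{AGSV}. Wilson's theorem \cite{Wi,LW} covers each fixed $F$, but only when $n$ is very large compared with the order of $F$.

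At the other extreme, $F$ is a spanning union of cycles, as in Ringel's Oberwolfach problem. That problem was solved for large orders by Glock, Joos, Kim, K\"uhn, and Osthus \cite{GJKKO}. Keevash and Staden \cite{KS} gave another solution, which also decomposes dense quasirandom regular digraphs into spanning unions of directed cycles. Recent exact results on the directed problem include \cite{BDL,HL}. These theorems concern consistently directed cycles. For arbitrarily oriented Hamilton cycles, Ferber and Long \cite{FL} obtained approximate decompositions.

We treat both questions together. Let $F$ be an orientation of a $2$-regular graph with $m\le n$ vertices. If $K_n^*$ decomposes into copies of $F$, then $m\mid n(n-1)$. If moreover $F$ is \emph{antidirected}, meaning that each of its vertices is a source or a sink, then the out-degree $n-1$ must be even. For large $n$ there is no other obstruction.

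\begin{restatable}{theo}{mainresult}\label{theo:main}
There is a constant $n_0$ such that the following holds for all $n\ge n_0$. Let $F$ be an oriented $2$-regular graph with $m\le n$ vertices. Then $K_n^*$ admits an $F$-decomposition if and only if $m\mid n(n-1)$, and $n$ is odd in case $F$ is antidirected.
\end{restatable}

The constant $n_0$ does not depend on $F$. Hence the theorem determines the whole spectrum of every oriented cycle of length at least $n_0$, and leaves only finitely many pairs $(F,n)$ undecided in total. Since an antidirected $F$ has even order, the case $m=n$ reads as follows.

\begin{cor}
Let $F$ be an oriented $2$-regular graph of order $n\ge n_0$. Then $K_n^*$ admits an $F$-decomposition if and only if $F$ is not antidirected.
\end{cor}

Some bound on $n$ is needed: for instance, $K_6^*$ has no decomposition into directed $3$-cycles or into directed $6$-cycles \cite{AGSV}. We do not compute $n_0$, and our method says nothing about smaller orders.

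Sections~\ref{sec:term} and~\ref{sec:tools} contain the terminology and the results that we quote, and Section~\ref{sec:strategy} outlines the argument. The construction occupies Sections~\ref{sec:bundle}--\ref{sec:regular}, and Theorem~\ref{theo:main} is deduced in Section~\ref{sec:main}.

\section{Terminology}\label{sec:term}

Our digraphs have no loops. Distances, paths, and components refer to the underlying graph. An \emph{$F$-decomposition} of a digraph is a partition of its arcs into copies of $F$. We write $x\ll y$ to mean that $x>0$ is sufficiently small in terms of $y$.

An \emph{oriented $2$-regular graph} is a disjoint union of cycles of length at least $3$ in which each edge has been given a direction. It has equally many sources and sinks. If isolated vertices are added, then each vertex is of one of four \emph{kinds}: a source, a sink, a \emph{transit} vertex (with one arc in and one arc out), or isolated. To a kind $\kappa$ we attach the vector $\e_\kappa=(1,\text{out-degree},\text{in-degree})$, so that
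\[
\e_{\rm so}=(1,2,0),\qquad \e_{\rm si}=(1,0,2),\qquad \e_{\rm tr}=(1,1,1),\qquad \e_{\rm is}=(1,0,0).
\]

A \emph{coloured digraph} has its vertices partitioned into named \emph{parts} and its arcs coloured. Each colour comes with a part that contains the tails of all arcs of that colour, and a part (possibly the same one) that contains their heads. Two vertices may be joined by several arcs, provided these differ in colour or direction. Coloured digraphs that are considered together have the same list of parts and colours.

A \emph{template} is a coloured digraph in which any two vertices are joined by at most one arc. An \emph{embedding} of a template in a coloured digraph $G$ is an injection that respects parts and takes arcs to arcs of the same colour and direction. For a set $\W$ of templates, a \emph{$\W$-decomposition} of $G$ is a partition of its arcs into images of embeddings of members of $\W$.

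The \emph{count vector} of a coloured digraph lists the number of arcs of each colour. The \emph{degree vector} of a vertex lists its out-degree and in-degree in each colour.

\begin{defn}\label{def:div}
A coloured digraph $G$ is \emph{$\W$-divisible} if
\begin{enumerate}[(D1)]
\item each colour of $G$ occurs in some member of $\W$;
\item the degree vector of each vertex of $G$ is an integer combination of degree vectors of template vertices belonging to the same part; and
\item the count vector of $G$ is an integer combination of the count vectors of the members of $\W$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $W$ be a template and $U$ a part of $G$. A \emph{$W$-request at $U$} is a set of triples, each consisting of a vertex $y$ of $G$, a colour that occurs in $W$, and a direction, such that the parts attached to the colour allow an arc of this colour and direction between $U$ and $y$. A vertex $x\in U$ \emph{meets} the request if, for every triple, $G$ has the specified arc between $x$ and $y$.
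\end{defn}

\section{Previous tools and results}\label{sec:tools}

The one deep result that we use is Keevash's decomposition theorem for coloured digraphs.

\begin{theo}[\cite{K2,K3}]\label{theo:K}
For all $q$ and $D$ there is $h\ge q$ such that the following holds whenever $1/\nu\ll\eta\ll\omega\ll 1/q,1/D$. Let $\W$ be a set of templates, with at most $D$ colours in total, on a common partitioned set of $q$ vertices in which no part is empty. Let $G$ be a coloured digraph whose parts have between $\nu/q$ and $\nu$ vertices. Suppose that
\begin{enumerate}[(K1)]
\item $G$ is $\W$-divisible;
\item the embeddings of members of $\W$ in $G$ can be given weights in $[\omega\nu^{2-q},\omega^{-1}\nu^{2-q}]$ so that, for each arc of $G$, those using the arc have total weight $1\pm\eta$; and
\item for each $W\in\W$, every $W$-request of size at most $h$ is met by at least $\omega\nu$ vertices.
\end{enumerate}
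Then $G$ admits a $\W$-decomposition.
\end{theo}

This is \cite[Theorem 7.4]{K3}, in the numbering of the arXiv version, for $r=2$, the complete partite complex, and trivial permutation groups. After reversing all arcs of some colours if necessary, $\W$ is a canonical family in the sense of \cite[Definition 7.1]{K3}. The divisibility conditions of \cite[Definition 7.2]{K3} for sets of $2$, $1$, and $0$ vertices are (D1), (D2), and (D3). Condition (K3) gives the required extendability for each template by adding one vertex at a time. The translation is worked out for a single template in \cite[Section 3]{KS}.

We also need standard consequences of Hall's theorem and of Hoeffding's inequality.

\begin{lem}\label{lem:hall}
A bipartite graph with $t$ vertices on each side and minimum degree at least $t/2$ has a perfect matching.
\end{lem}

\begin{lem}\label{lem:hoeff}
A binomial random variable with at most $n$ trials differs from its mean by more than $n^{2/3}$ with probability at most $2\exp(-2n^{1/3})$.
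\end{lem}

\section{Proof strategy and overview}\label{sec:strategy}

We first bundle disjoint copies of $F$ into an $n$-vertex digraph $H$, so that only $N\le 20n$ copies of $H$ have to be found. We call these copies \emph{rows}. We then select some vertices of $H$, called \emph{anchors}, which cut the long cycles into short paths. The rows are divided into a bounded number of classes, and all rows of a class put the anchors in the same places. What remains is to embed a collection of small \emph{pieces} in every row. The pieces fall into two groups.
\begin{itemize}
\item \textbf{Regular pieces} have a shape that is repeated linearly many times in $H$. They are embedded all at once, by applying Theorem~\ref{theo:K} to an auxiliary coloured digraph.
\item \textbf{Exceptional pieces} are all the others. They contain few vertices, and are embedded beforehand by matching arguments.
\end{itemize}

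Encoding a factorization by wheels, with one centre for each factor, is an idea from \cite{K2}. Treating a short path with prescribed ends as the rim of a wheel goes back to \cite{GJKKO,KS}. Unlike those two papers, we do not need an approximate decomposition step.

Arbitrary orientations cause a further difficulty. Each vertex of $K_n^*$ must serve as a source exactly as often as it serves as a sink, and $F$ may have very few sources, or very few transit vertices. We deal with this by fixing exact quotas for the scarce kinds, by keeping these kinds away from the anchors, and by pairing source anchors with sink anchors.

Throughout Sections~\ref{sec:bundle}--\ref{sec:regular}, we assume that $n$ is large and that $F$ satisfies the two conditions of Theorem~\ref{theo:main}. We write $V=V(K_n^*)$.

\section{Bundling the copies of $F$}\label{sec:bundle}

Let $k=1$ if $m>n/20$, and let $k=\lfloor n/(10m)\rfloor$ otherwise. Write
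\[
\frac{n(n-1)}{m}=Nk+k_0,\qquad 0\le k_0<k.
\]
Then $n/20\le km\le n$ and $n-1\le N\le 20n$. Fix a subdigraph $H_0$ of $K_n^*$ consisting of $k_0$ vertex-disjoint copies of $F$. Let $H$ consist of $k$ vertex-disjoint copies of $F$ and $n-km$ isolated vertices, and let $n_\kappa$ be the number of its vertices of kind $\kappa$. It suffices to find bijections $\phi_1,\dots,\phi_N:V(H)\to V$ such that the images of $H$ decompose $K_n^*-H_0$. The indices $1,\dots,N$ are the \emph{rows}.

\begin{lem}\label{lem:quota}
There are integers $r_\kappa(v)$, for each kind $\kappa$ and each $v\in V$, such that
\begin{enumerate}[\bf(i)]
\item $0\le r_\kappa(v)\le 23n_\kappa$ and $\sum_v r_\kappa(v)=Nn_\kappa$; and
\item $\sum_\kappa r_\kappa(v)\e_\kappa=(N,d^+(v),d^-(v))$, where the degrees are taken in $K_n^*-H_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ have $\sigma$ sources and $\tau=m-2\sigma$ transit vertices, and put $\bar s=(n-1)\sigma/m$. As $n\bar s$ is an integer, we can choose $s(v)\in\{\lfloor\bar s\rfloor,\lceil\bar s\rceil\}$ with $\sum_v s(v)=n\bar s$.

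We claim that $2s(v)\le n-1$. For odd $n$ this follows from $\bar s\le (n-1)/2$. For even $n$ we have $\tau\ge1$, and $\tau\ge 2$ if $m=n$, because $\tau\equiv m\pmod 2$. Hence $n-1-2\bar s=(n-1)\tau/m\ge1$, so $\bar s$ is at most the integer $(n-2)/2$. This proves the claim.

Let $\chi_\kappa(v)=1$ if $v$ is a vertex of kind $\kappa$ in $H_0$, and let $\chi_\kappa(v)=0$ otherwise. Define
\[
r_{\rm so}(v)=s(v)-\chi_{\rm so}(v),\qquad r_{\rm si}(v)=s(v)-\chi_{\rm si}(v),\qquad r_{\rm tr}(v)=n-1-2s(v)-\chi_{\rm tr}(v),
\]
and let $r_{\rm is}(v)$ be $N$ minus the sum of these three numbers. Then (ii) and the sums in (i) hold, and $r_{\rm is}(v)\ge N-(n-1)\ge0$. If $k_0>0$, then $m\le n/20$, so $s(v)\ge19\sigma$ and $n-1-2s(v)\ge19\tau-2$. Thus all the numbers are non-negative. Finally, the values of $r_\kappa$ differ from each other by at most $3$ and have average $Nn_\kappa/n\le 20n_\kappa$, which gives the upper bound in (i).
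\end{proof}

\section{Anchors, pieces, and the auxiliary digraph}\label{sec:anchors}

Let $L=10^5$ and $Q=2^{9L}$. Fix absolute constants $\gamma_0,\dots,\gamma_{5Q}$ with
\[
1/n\ll\gamma_{5Q}\ll\dots\ll\gamma_1\ll\gamma_0\ll1/Q.
\]
A cycle of $H$ is \emph{long} if its length exceeds $4L$, and \emph{short} otherwise. Let $\ell$ be the total length of the long cycles. For some $i_0\in\{0,\dots,4\}$, none of the four numbers $n_{\rm so}=n_{\rm si}$, $n_{\rm tr}$, $n_{\rm is}$, $\ell$ lies in $(\delta n,\theta n]$, where $\theta=\gamma_{i_0Q}$ and $\delta=\gamma_{(i_0+1)Q}$. A kind $\kappa$, and each vertex of that kind, is \emph{scarce} if $n_\kappa\le\delta n$ and \emph{common} if $n_\kappa>\theta n$.

\subsection{Choosing the anchors}

If $\ell\le\delta n$, we choose no anchors and put $K=1$. Otherwise $\ell>\theta n$, and we put
\[
K=\left\lceil \frac{3Ln}{2\ell}\right\rceil,\qquad R=\left\lceil\frac n{2K}\right\rceil,
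\]
so that $3L/2\le K\le 2L/\theta$. A vertex of $H$ is \emph{deep} if it is neither an anchor nor adjacent to one.

\begin{lem}\label{lem:anchors}
Suppose $K>1$. The vertices of each long cycle can be partitioned into two or more paths, called \emph{stretches}, each with between $L$ and $4L$ vertices, and $2R$ anchors can be chosen in distinct stretches, so that
\begin{enumerate}[\bf(i)]
\item exactly $\lceil4\delta n\rceil$ stretches contain no anchor;
\item the anchors form $R$ pairs, each consisting of a source and a sink or of two transit vertices;
\item distinct anchors are at distance at least $5$, and every vertex within distance $2$ of an anchor is common; and
\item at least a quarter of the vertices of each kind are deep.
\end{enumerate}
\end{lem}

\begin{proof}
A cycle of length $x>4L$ can be cut into any number of stretches from $\lceil x/(4L)\rceil$ to $\lfloor x/L\rfloor$. The first of these numbers lies between $2$ and $x/(2L)$, and the second is at least $3x/(4L)$. So the total number of stretches can be any integer between $\ell/(2L)$ and $3\ell/(4L)$. Since $0.66\,\ell/L\le n/K\le 2\ell/(3L)$ and $\delta\ll\theta$, we can take this total to be $2R+\lceil4\delta n\rceil$.

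At most $3\delta n$ stretches contain a scarce vertex. In each of the other stretches, mark four disjoint zones of six consecutive vertices. For each of the at most three kinds occurring in the stretch, at most one zone contains all of its occurrences. So we can select a zone such that every kind occurring in the stretch also occurs in the stretch outside this zone.

Go through these stretches in turn, and take one of the two middle vertices of the selected zone as a candidate. Two adjacent vertices cannot both be sources or both be sinks. We can therefore keep the difference between the numbers of source candidates and sink candidates in $\{-1,0,1\}$. There are at least $2R+2$ candidates, and all but at most two of them can be paired as in (ii). Let $R$ of these pairs be the anchors. This gives (i) and (ii).

All vertices within distance $2$ of an anchor lie in its zone, which gives (iii). Every vertex that is not deep lies in a stretch with an anchor. Such a stretch has three vertices that are not deep, and has a deep vertex of every kind that occurs in it. This gives (iv).
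\end{proof}

\subsection{Regular and exceptional pieces}

The \emph{pieces} are the components that remain when the anchors are deleted from $H$. Each is an isolated vertex of $H$, a cycle, or a path. Fix a direction of travel around every cycle of $H$. A path piece then has vertices $z_1,\dots,z_t$ with $t\ge4$, a \emph{first end arc} joining $z_1$ to an anchor, and a \emph{second end arc} joining $z_t$ to an anchor.

A piece is \emph{tame} if it is an isolated vertex, or a short cycle, or a path that meets no anchorless stretch and is not attached to an anchor of the $R$-th pair. A tame path lies in two consecutive stretches, so it has fewer than $8L$ vertices and its two anchors are distinct. Mark each tame path with $1$, $2$, or $3$ so that paths with a common anchor have different marks.

The \emph{type} of a tame path consists of its mark and the sequence of directions of its arcs, including the two end arcs. The type of any other tame piece is its isomorphism class. There are fewer than $Q$ types. Hence there is $i$ with $i_0Q\le i<(i_0+1)Q$ such that no type has its number of pieces in $(\eps n,\zeta n]$, where $\zeta=\gamma_i$ and $\eps=\gamma_{i+1}$. Thus
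\[
1/n\ll\delta\le\eps\ll\zeta\le\theta .
\]
From now on, the constants implied by $O(\cdot)$ and $\Theta(\cdot)$ depend only on $\zeta$. In particular, $K=O(1)$.

A type with more than $\zeta n$ pieces is \emph{regular}, and so are its pieces. All other pieces, tame or not, are \emph{exceptional}. Let $X$ be the set of vertices in exceptional pieces. For a regular type $u$, let $n_u$ be the number of pieces of this type, and let each of them have $t_u$ vertices and $a_u$ arcs, not counting end arcs.

\begin{lem}\label{lem:pieces}
We have $|X|=O(\eps n)$, and every scarce vertex lies in $X$. Every common kind is the kind of a deep vertex in a regular piece. Some regular type $u$ has $a_u>0$.
\end{lem}

\begin{proof}
The tame exceptional pieces have at most $8LQ\eps n$ vertices. If $K=1$, the other exceptional pieces have $\ell\le\delta n$ vertices. If $K>1$, there are at most $\lceil4\delta n\rceil+4$ of them, and each lies in anchorless stretches together with at most two further stretches. So $|X|=O(\eps n)$.

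Anchors are common. The type of a piece determines the kinds of its vertices, so all vertices of regular pieces are common too. A common kind has more than $\theta n/4>|X|$ deep vertices, and one of them lies in a regular piece. Lastly, the cycles of $H$ have at least $n/20$ vertices, and fewer than $n/40$ of these are anchors or lie in $X$.
\end{proof}

\subsection{Placing the anchors}

If $K=1$, then $V$ is a single \emph{block} $B_1$, all rows form a single \emph{class}, and $B_1$ is \emph{open} for this class.

Now let $K>1$. Partition $V$ into blocks $B_1,\dots,B_K$, and the rows into $2K$ classes $C_a^+,C_a^-$ $(1\le a\le K)$, in each case as evenly as possible. The block $B_a$ is \emph{closed} for $C_a^+$ and $C_a^-$, and open for all other classes.

Each block has between $2R-2$ and $2R$ vertices. Add dummy elements to bring its size to $2R$, and split it into $R$ pairs with all dummies in the $R$-th pair. All rows of $C_a^+$ map the $i$-th pair of anchors to the $i$-th pair of $B_a$ by the same bijection, and all rows of $C_a^-$ use the other bijection. An anchor that would go to a dummy is left unplaced for now. In every row, the closed block is thus completely filled by anchors.

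A \emph{port} is a pair $(C,e)$, where $C$ is a class and $e$ is an arc of $H$ at an anchor that has been placed in the rows of $C$. The image of this anchor is the \emph{base} of the port. The port is \emph{outgoing} or \emph{incoming} according as $e$ leaves or enters the anchor. It is regular or exceptional according to the piece that has $e$ as an end arc. By Lemma~\ref{lem:anchors}(ii), each vertex of $V$ is the base of exactly two outgoing and two incoming ports. When $K=1$ there are no ports.

An \emph{allocation} gives the ports pairwise disjoint sets of arcs of $K_n^*-H_0$. An arc given to $(C,e)$ must join the base to a vertex in a block that is open for $C$, called its \emph{far end}. It must leave the base if the port is outgoing, and enter it otherwise. The arcs of $K_n^*-H_0$ that are not allocated are \emph{free}.

\subsection{The auxiliary digraph}

An allocation determines a coloured digraph $G_0$. Its parts are the classes, the blocks, and, for each class $C$ and regular type $u$, a copy $\Sigma_{C,u}$ of the set of pieces of type $u$. It has the following arcs, where $B_b$ is open for $C$ in the second and third items:
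\begin{itemize}
\item a \emph{label arc} of colour $(C,u)$ from each row of $C$ to each member of $\Sigma_{C,u}$;
\item a \emph{cell arc} of colour $(C,b)$ from each row of $C$ to each vertex of $B_b$;
\item a \emph{link arc} of colour $(C,u,i,b)$ from a path $P\in\Sigma_{C,u}$ to a vertex $v\in B_b$, whenever $v$ is the far end of an arc allocated to $(C,e)$, where $e$ is the $i$-th end arc of $P$; and
\item each free arc from $B_a$ to $B_b$, with colour $(a,b)$, for all $a$ and $b$.
\end{itemize}
For $K>1$, put $\lambda=N/(2(K-1)n)$. We define the \emph{density} of a colour to be $\lambda$ for link colours, $1-4\lambda$ for free colours $(a,b)$ with $a\ne b$, and $1$ for all other colours.

\begin{defn}
Let $C$ be a class and $u$ a regular type. Take a piece of type $u$, called the \emph{rim}, and a map $f$ that assigns to each of its vertices a block open for $C$. The \emph{wheel} $W(C,u,f)$ is the template consisting of
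\begin{itemize}
\item the rim, with its vertices in the parts given by $f$ and its arcs in the corresponding free colours;
\item a \emph{centre} in the part $C$, with a cell arc to each rim vertex; and
\item a \emph{tag} in the part $\Sigma_{C,u}$, with a label arc from the centre and, if the rim is a path $z_1\dots z_t$, link arcs with $i=1$ to $z_1$ and with $i=2$ to $z_t$.
\end{itemize}
\end{defn}

Let $\W$ be the set of all wheels. Add isolated vertices so that all wheels have the same partitioned vertex set, with no empty part and of size $q$, where $60K/\zeta\le q=O(1)$. With $\nu=20n$, every part of $G_0$ has between $\nu/q$ and $\nu$ vertices. The number of colours is $O(1)$. Let $h$ be given by Theorem~\ref{theo:K}, and choose $\omega$ and $\eta$ with $\eps\ll\eta\ll\omega\ll\zeta$.

\begin{lem}\label{lem:alloc}
There is an allocation such that
\begin{enumerate}[\bf(i)]
\item each port $(C,e)$ receives exactly $|C|$ arcs;
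\item each vertex of $V$ lies on at most $n/1000$ allocated arcs; and
\item for each wheel $W$, every $W$-request of size at most $h$ at a part $U$ is met in $G_0$ by $\rho|U|+o(n)$ vertices, where $\rho$ is the product of the densities of the colours in its triples.
\end{enumerate}
\end{lem}

\begin{proof}
For $K=1$ there is nothing to allocate, and (iii) is clear. Let $K>1$, and disregard $H_0$ for the moment. Independently for each arc $xy$ between different blocks, give the arc to each of the two outgoing ports at $x$ and the two incoming ports at $y$ with probability $(1-n^{-1/4})\lambda$, these four outcomes being exclusive. Otherwise leave the arc free.

The number of arcs given to $(C,e)$ is binomial with mean $(1-n^{-1/4})|C|+O(1)$. The numbers of allocated arcs leaving and entering a vertex are binomial with mean at most $4\lambda n<n/3000$.

Consider a $W$-request at $U$, where $W=W(C,u,f)$. All possible label arcs, cell arcs, and free arcs inside blocks are present. Each other triple asks for a specific outcome on one arc of $K_n^*$. We check that, as the triple varies and as $x$ ranges over the vertices of $U$ not named in the request, these arcs are distinct. The pieces of type $u$ have pairwise distinct anchors, so their ports in the class $C$ have distinct bases. This settles the case $U=\Sigma_{C,u}$. If $U$ is a block, we note in addition that these bases lie in the closed block of $C$, whereas all vertices of $V$ named in the request lie in open blocks. So, up to an error of at most $h$, the number of vertices meeting the request is binomial with mean $\rho|U|+o(n)$.

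There are polynomially many requests. By Lemma~\ref{lem:hoeff}, in some outcome all of these variables are within $n^{2/3}$ of their means. Fix such an outcome and delete the arcs of $H_0$. Each port $(C,e)$ now has at most $|C|$ arcs, and lacks $O(n^{3/4})$ arcs.

Supply the missing arcs one at a time from the free arcs, always using a far end that has been chosen fewer than $n^{4/5}$ times so far. As there are $4n$ ports, this excludes $O(n^{19/20})$ far ends, while at least $n/2$ suitable free arcs are present at the base. These corrections give (i), and they change $o(n)$ arcs at each vertex of $G_0$. So (ii) and (iii) hold as well.
\end{proof}

We fix such an allocation.

\section{Embedding the exceptional pieces}\label{sec:exceptional}

A vertex of $H$ is \emph{loose} in a row if it lies in $X$ or is an anchor that was left unplaced in that row. Both neighbours of a loose anchor lie in $X$.

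\begin{lem}\label{lem:exc}
The maps $\phi_j$ can be extended injectively to the loose vertices so that
\begin{enumerate}[\bf(i)]
\item over all rows, the arcs of exceptional pieces and their end arcs have distinct images, and these images are all the arcs allocated to exceptional ports together with some free arcs;
\item for each scarce kind $\kappa$, each $v\in V$ is the image of a vertex of kind $\kappa$ in exactly $r_\kappa(v)$ rows; and
\item each $v\in V$ is the image of a loose vertex in $O(\eps n)$ rows.
\end{enumerate}
\end{lem}

\begin{proof}
We proceed in three steps, maintaining (iii) throughout. An arc is \emph{available} if it is free and has not yet been used. Both ends of a used free arc are images of loose vertices. Hence, by Lemma~\ref{lem:alloc}(ii), each vertex always lies on at most $n/900$ unavailable arcs.

\medskip\noindent\textbf{Step 1: the scarce vertices.} For each scarce kind $\kappa$ with $n_\kappa>0$, list the vertices $v\in V$, repeating each $r_\kappa(v)$ times in succession. Deal this list out cyclically to the $n_\kappa$ vertices of $H$ of kind $\kappa$. By Lemma~\ref{lem:quota}, each scarce vertex $z$ receives $N$ \emph{tokens}, among which each vertex of $V$ occurs at most $23$ times. We place the scarce vertices one at a time, each in all rows, by matching its tokens with the rows. This ensures (ii).

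Consider $z$. Its neighbours that are already placed are scarce, by Lemma~\ref{lem:anchors}(iii), so each of them has any given image in at most $23$ rows. A token $v$ is \emph{compatible} with row $j$ if $v$ was unoccupied in row $j$ before we started to place $z$. A row has at most $n/L+|X|$ occupied vertices, and a vertex is occupied in at most $N/L+23|X|$ rows. So each row is incompatible with at most $N/10$ tokens, and each token with at most $N/10$ rows. By Lemma~\ref{lem:hall}, there is a perfect matching of compatible pairs.

Such a matching prescribes at most two new arcs in each row. Call a row \emph{bad} if one of its new arcs is unavailable or is also a new arc of another row. Choose a matching with as few bad rows as possible, and suppose that row $j$, with token $v$, is bad. Let $\Gamma$ be the graph on $V$ in which two vertices are adjacent if they are joined by an arc that is unavailable or new. It has maximum degree at most $n/500$. Choose a row $j'$, with token $v'\neq v$, such that
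\begin{itemize}
\item $v'$ is compatible with $j$, and $v$ is compatible with $j'$;
\item $v'$ is not adjacent in $\Gamma$ to the image in row $j$ of any placed neighbour of $z$; and
\item $v$ is not adjacent in $\Gamma$ to the image in row $j'$ of any placed neighbour of $z$.
\end{itemize}
This is possible, since at most $23+N/5+4\cdot23\cdot n/500<N$ rows are excluded.

Exchange the two tokens. The new arcs of rows $j$ and $j'$ now avoid $\Gamma$. Those of row $j'$ contain $v$, while those of row $j$ do not, because $v\ne v'$ and $v$ is compatible with $j$. So neither of these rows is bad, and no other row has become bad. This contradicts the choice of the matching, so no row is bad.

\medskip\noindent\textbf{Step 2: the exceptional ports.} There are at most $4K|X|=O(\eps n)$ exceptional ports. Take them in turn. Let $(C,e)$ be one, let $z\in X$ be the end of $e$ that is not an anchor, and let $A$ be the set of the $|C|$ far ends of the port. By Lemma~\ref{lem:anchors}(iii), neither $z$ nor its other neighbour has been placed in the rows of $C$.

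The vertices of $A$ lie in blocks open for $C$. Thus each of them is occupied in $O(\eps n)$ rows of $C$, and each row of $C$ occupies $O(\eps n)$ of them. By Lemma~\ref{lem:hall}, we can match the rows of $C$ with $A$ so that each row receives an unoccupied vertex, and we place $z$ there. This uses each arc of the port exactly once, and uses no other arc. Each port adds at most one to the count in (iii) for any vertex.

\medskip\noindent\textbf{Step 3: the remaining loose vertices.} Place these one at a time. When $z$ is to be placed in row $j$, all of its placed neighbours are loose, by Step 2. Choose an unoccupied vertex $v$ such that the at most two arcs needed to reach these neighbours are available, and such that $v$ is so far the image of a loose vertex in fewer than $100(|X|+2)$ rows. Since each of the $N\le20n$ rows has at most $|X|+2$ loose vertices, the last condition excludes at most $n/5$ vertices. The other conditions exclude fewer than $n/10$, so a suitable $v$ exists.
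\end{proof}

\section{Embedding the regular pieces}\label{sec:regular}

Obtain $G$ from $G_0$ by deleting the free arcs used in Lemma~\ref{lem:exc}, and the cell arcs $jv$ for which $v$ is now occupied in row $j$. In this section we show that $G$ satisfies the hypotheses of Theorem~\ref{theo:K}. We begin with three exact counts.
\begin{enumerate}[(T1)]
\item Each row of a class $C$ has $n_u$ label arcs of colour $(C,u)$, and $\sum_u n_ut_u$ cell arcs in total.
\item Each member of $\Sigma_{C,u}$ has $|C|$ label arcs. If it is a path, it has $|C|$ link arcs for each $i\in\{1,2\}$.
\item $G$ has $N\sum_u n_ua_u$ free arcs.
\end{enumerate}
Here (T1) holds because precisely the vertices of regular pieces remain unplaced, and (T2) follows from Lemma~\ref{lem:alloc}(i). For (T3), recall that $K_n^*-H_0$ has $N$ times as many arcs as $H$. For each arc of $H$ that does not lie inside a regular piece, exactly $N$ arcs have been used as its images or allocated to its ports.

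\subsection{Requests and weights}

\begin{lem}\label{lem:weights}
The coloured digraph $G$ satisfies {\rm(K2)} and {\rm(K3)}.
\end{lem}

\begin{proof}
We deleted $O(\eps n)$ arcs at each vertex of $G_0$. By Lemma~\ref{lem:alloc}(iii), every request considered there is met in $G$ by
\begin{equation}\label{eq:typ}
(1+O(\eps))\rho|U|
\end{equation}
vertices. Since $\rho|U|=\Theta(n)$, this gives (K3). It also shows that the number $g_d$ of arcs of colour $d$ in $G$ is $1+O(\eps)$ times the product of the density of $d$ and the sizes of its two parts.

For each class $C$ and regular type $u$, we choose the map $f$ at random. If $K=1$ there is only one map. If $K>1$, define $p$ by
\[
p+\frac{1-p}{K-1}=\frac1{K-2N/n}.
\]
As $1<2N/n\le40$, we have $0<p<1/2$. With probability $p$, put all rim vertices in one uniformly random open block. Otherwise, put them in independent uniformly random open blocks. Give the wheel $W(C,u,f)$ the total weight $|C|\,n_u\Pr(f)=\Theta(n^2)$, and spread this weight evenly over its embeddings in $G$.

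Fix an arc of a wheel $W$, of colour $d$, and an arc of $G$ of the same colour. Count the embeddings that take the first arc to the second by adding the other $q-2$ vertices one at a time. By \eqref{eq:typ}, this number is $\Theta(n^{q-2})$, and up to a factor $1+O(\eps)$ it does not depend on the arc of $G$. Hence each embedding has weight $\Theta(n^{2-q})$. Moreover, each arc of colour $d$ in $G$ receives total weight $(1+O(\eps))w_d/g_d$, where $w_d$ is the sum, over all wheels, of the weight of the wheel times its number of arcs of colour $d$. It remains to show that $w_d=(1+O(\eps))g_d$.

Group the colours as follows: each label colour on its own, the cell colours with a given $C$, the link colours with a given $(C,u,i)$, and all free colours. By (T1)--(T3), the sums of $w_d$ and of $g_d$ over any group are equal. Within a group of the first three sorts, the $w_d$ are equal, because the block of each rim vertex is uniformly distributed, and the $g_d$ are equal up to a factor $1+O(\eps)$.

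This leaves the free colours when $K>1$. By symmetry, and since the class sizes differ by at most $1$, both $w_d$ and $g_d$ are constant up to a factor $1+O(\eps)$ on the colours $(a,a)$, and likewise on the colours $(a,b)$ with $a\neq b$. The share of the colours $(a,a)$ in $\sum w_d$ is $p+(1-p)/(K-1)$. Their share in $\sum g_d$ is
\[
\frac{1}{1+(K-1)(1-4\lambda)}+O(\eps)=\frac1{K-2N/n}+O(\eps).
\]
These shares agree by the choice of $p$, and (K2) follows.
\end{proof}

\subsection{Divisibility}

Condition (D1) holds, since some regular type has an arc and any two blocks are open for a common class. We shall also use the fact that any four blocks are open for a common class.

Let $\Lambda$ be the subgroup of $\mathbb Z^3$ generated by the vectors $\e_\kappa$ with $\kappa$ common. A link arc with head $v$ stands for an arc of $K_n^*$ with far end $v$, and its colour determines whether that arc leaves or enters $v$. The \emph{summary} of a vertex $v$ in a block is the vector $(x_0,x_+,x_-)$ defined as follows. The entry $x_0$ counts the cell arcs at $v$. The entry $x_+$ counts the free arcs leaving $v$ and the link arcs that stand for arcs leaving $v$, and $x_-$ does the same for arcs entering $v$. The summary is a linear function of the degree vector. A rim vertex of kind $\kappa$ in a wheel has summary $\e_\kappa\in\Lambda$.

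\begin{lem}\label{lem:summary}
The summary of each $v\in V$ in $G$ lies in $\Lambda$.
\end{lem}

\begin{proof}
Let $y_\kappa$ be the number of rows in which $v$ is occupied by a vertex of kind $\kappa$. Each of the other rows sends a cell arc to $v$. The arcs of $K_n^*-H_0$ at $v$ that the summary does not count are those used in Lemma~\ref{lem:exc} and those allocated to regular ports with base $v$. By Lemma~\ref{lem:alloc}(i), they account exactly for the out-degrees and in-degrees in $H$ of the vertices that occupy $v$. By Lemma~\ref{lem:quota}(ii), the summary therefore equals
\[
\sum_\kappa\bigl(r_\kappa(v)-y_\kappa\bigr)\e_\kappa .
\]
By Lemma~\ref{lem:exc}(ii), the coefficient of every scarce kind is zero.
\end{proof}

\begin{lem}\label{lem:D2}
The coloured digraph $G$ satisfies {\rm(D2)}.
\end{lem}

\begin{proof}
For a row of $C$, subtract $n_u$ times the degree vector of the centre of some wheel $W(C,u,f)$, for each $u$. By (T1), only cell entries remain, and they sum to zero. Such a vector is an integer combination of differences between the centres of two wheels that differ in the block of one rim vertex.

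For a member of $\Sigma_{C,u}$, subtract $|C|$ times the degree vector of a tag. By (T2), only link entries remain, and they sum to zero for each $i$. They can be cancelled in the same way, by changing the block of $z_1$ or of $z_t$.

Now let $v\in B_b$, and let $\LL_b$ be the group generated by the degree vectors of rim vertices in the part $B_b$. We reduce the degree vector of $v$ modulo $\LL_b$. First cancel its link entries using the vertices $z_1$ and $z_t$ of path rims, each of which has exactly one link arc. By Lemma~\ref{lem:summary}, the summary still lies in $\Lambda$. By Lemma~\ref{lem:pieces}, we can then make the summary zero using deep rim vertices, which have no link arcs.

What remains is an integer combination of vectors of three forms: the difference of two cell colours $(C,b)$ and $(C',b)$, the difference of two outgoing colours $(b,a)$ and $(b,a')$, and the difference of two incoming colours $(a,b)$ and $(a',b)$. Each lies in $\LL_b$. For the first form, compare a deep vertex in $W(C,u,f)$ and in $W(C',u,f)$, where $f$ is constantly $B_b$. For the second, take a class for which $B_a,B_{a'},B_b$ are open and a rim arc with its tail in $B_b$, and move its head from $B_a$ to $B_{a'}$. The third form is symmetric.
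\end{proof}

\begin{lem}\label{lem:D3}
The coloured digraph $G$ satisfies {\rm(D3)}.
\end{lem}

\begin{proof}
Let $\LL$ be the group generated by the count vectors of the wheels. A \emph{move} is the difference of the count vectors of two wheels that differ only in the block of one rim vertex. We reduce the count vector of $G$ modulo $\LL$.

For each $C$ and $u$, subtract $|C|n_u$ times the count vector of some wheel $W(C,u,f)$. By (T1)--(T3), the resulting vector sums to zero over each group of colours defined in the proof of Lemma~\ref{lem:weights}. If $K=1$, each group is a single colour and we are done, so let $K>1$. Moves preserve these zero sums. Using moves of the vertices $z_1$ and $z_t$, make all link entries zero. Call the result $\mathbf y$. It has only cell entries and free entries.

The \emph{margin} of $\mathbf y$ at $B_b$ consists of its cell entries $\mathbf y(C,b)$ and the two sums $\sum_a\mathbf y(b,a)$ and $\sum_a\mathbf y(a,b)$. We claim that
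\begin{equation}\label{eq:margin}
\Bigl(\sum_C\mathbf y(C,b),\ \sum_a\mathbf y(b,a),\ \sum_a\mathbf y(a,b)\Bigr)\in\Lambda .
\end{equation}
Indeed, the sum of the summaries of the vertices in the part $B_b$ is a linear function of the count vector. It takes a value in $\Lambda$ on $G$, by Lemma~\ref{lem:summary}, and on every wheel. Its value on $\mathbf y$ is the vector in \eqref{eq:margin}.

For a class $C$ and a common kind $\kappa$, let $\mu(C,\kappa)$ be the margin with cell entry $1$ for $C$, cell entry $0$ for all other classes, and the out-degree and in-degree of $\kappa$ as its two sums. For any non-empty set $\mathcal C$ of classes, the vectors $\mu(C,\kappa)$ with $C\in\mathcal C$ generate all margins that satisfy \eqref{eq:margin} and have no cell entries outside $\mathcal C$. This is because $\mu(C,\kappa)-\mu(C',\kappa)$ shifts one unit between two cell entries. By Lemma~\ref{lem:pieces}, a move of a deep vertex transfers $\mu(C,\kappa)$ between any two blocks open for $C$. It changes no other margin and no link entry, and it preserves \eqref{eq:margin}.

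Every class has $B_1$ or $B_2$ open. So we can transfer the margin at each $B_b$ with $b\ge3$ to $B_1$ and $B_2$. The two classes for which $B_1$ is closed now have cell entries only at $B_2$, and these are zero because the cell entries of each class sum to zero. Hence the margin at $B_2$ is generated by vectors $\mu(C,\kappa)$ for which both $B_1$ and $B_2$ are open, and we can transfer it to $B_1$. The margins sum to zero, so they are now all zero.

Thus $\mathbf y$ has become a $K\times K$ integer matrix of free entries with zero row and column sums. Such a matrix is an integer combination of matrices
\[
E_{ab}-E_{a'b}-E_{ab'}+E_{a'b'},
\]
where $E_{ab}$ is the unit vector of the colour $(a,b)$. To obtain one of these, take a class for which $B_a,B_{a'},B_b,B_{b'}$ are open, and a rim with an arc $zz'$. Form the alternating sum of the four wheels in which $z$ lies in $B_a$ or $B_{a'}$ and $z'$ lies in $B_b$ or $B_{b'}$, with all other rim vertices in fixed blocks. The colour of any arc other than $zz'$ depends on at most one of the two choices, so it cancels. Hence $\mathbf y\in\LL$.
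\end{proof}

\section{Proof of the main result}\label{sec:main}

We can now assemble the decomposition.

\mainresult*

\begin{proof}
Necessity was shown in the introduction. For sufficiency, let $n_0$ be large in terms of the absolute constant $\gamma_{5Q}$, and carry out the construction of Sections~\ref{sec:bundle}--\ref{sec:regular}. By Lemmas~\ref{lem:weights}, \ref{lem:D2}, and~\ref{lem:D3}, Theorem~\ref{theo:K} gives a $\W$-decomposition of $G$.

Let $j$ be a row in a class $C$, and let $P$ be a regular piece of type $u$. The label arc from $j$ to $P\in\Sigma_{C,u}$ lies in exactly one wheel of the decomposition. Define $\phi_j$ on $P$ by mapping $P$ onto the rim of this wheel. Each vertex that was unoccupied in row $j$ receives one cell arc from $j$, and so lies on exactly one rim with centre $j$. Hence $\phi_j$ is now a bijection from $V(H)$ to $V$.

Each free arc of $G$ lies on exactly one rim, so it is the image of an arc inside a regular piece exactly once. The link arcs of $G$ correspond bijectively to the arcs allocated to regular ports. The link arcs of the wheel belonging to $j$ and a path $P$ correspond to the images under $\phi_j$ of the two end arcs of $P$. So each arc allocated to a regular port is also used exactly once. By Lemma~\ref{lem:exc}(i), the exceptional pieces and their end arcs use each of the remaining arcs of $K_n^*-H_0$ exactly once.

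Therefore $\phi_1(H),\dots,\phi_N(H)$ decompose $K_n^*-H_0$. Each of them consists of $k$ copies of $F$ and isolated vertices, and $H_0$ consists of $k_0$ copies of $F$. Together, these copies form an $F$-decomposition of $K_n^*$.
\end{proof}

\end{document}
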